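# The two-parameter elliptic maximal operator on the first Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximal operator over all axis-parallel horizontal ellipses is bounded on $L^p(\mathbb H^1)$ for every sufficiently large $p$. Bounds were previously known for circles and for ellipses with lacunary semi-axes. The main new tool is an inverse theorem for functions on the plane that correlate with quadratic phases along many lines.

**Contents**

1. Introduction and statement of results
2. Sublevel sets, sumsets and Littlewood–Paley projections
3. Structure of the proof for Theorem 1.1
4. Proof of Theorem 1.3; the line test
5. Proof of Proposition 3.1; passage to shorter arcs
6. Proof of Proposition 5.3; ribbons

## 1. Introduction and statement of results

Li, Song, Wang and Wang [LSWW] recently proved the circular maximal theorem on the first Heisenberg group, and Kim and Oh [KO] obtained $L^p$ bounds for ellipses whose semi-axes are powers of two. In this paper we allow both semi-axes to be arbitrary.

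Let $\mathbb H^1$ be $\mathbb R^3$ with the product $x\cdot y=(x_1+y_1,x_2+y_2,x_3+y_3+x_1y_2-x_2y_1)$. For $f\in C_c(\mathbb H^1)$ and $t=(t_1,t_2)$, define
$$E_tf(x)=\frac1{2\pi}\int_0^{2\pi}f\big(x\cdot(t_1\cos\theta,t_2\sin\theta,0)\big)\,d\theta,\qquad \mathcal Ef=\sup_{t_1,t_2>0}|E_tf|.$$

**Theorem 1.1.** *There is $p_0<\infty$ such that $\mathcal E$ is bounded on $L^p(\mathbb H^1)$ for $p_0<p\le\infty$.*

In particular, a measurable set containing such an ellipse about each point of a set of positive measure has positive measure. The main work is a local estimate. Put $\mathcal E_0f=\sup_{t\in[1,2]^2}|E_tf|$ and $R_gf(x)=f(x\cdot g)$.

**Theorem 1.2.** *For sufficiently large finite $p$, the operator $\mathcal E_0$ is bounded on $L^p(\mathbb H^1)$, and there is $c>0$ such that $\|\mathcal E_0(R_gf-f)\|_p\lesssim|g|^c\|f\|_p$ for $|g|\le1$.*

Its proof rests on the following result. We identify $\ell=(a,b)$ with the line $\ell(s)=a+bs$.

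**Theorem 1.3.** *For every $d$ there are $C,d'$ with the following property. Let $\phi(\ell,s)$ be a real polynomial of degree at most $d$, let $|F|\le1$, and let $L\ge2$. Suppose that $E\subset[-1,1]^2$ has measure at least $1/L$ and that $P_\ell$, $\ell\in E$, is a measurable family of real quadratic polynomials with*
$$\Big|\int_0^1F(s,\ell(s))\,e^{i(\phi(\ell,s)+P_\ell(s))}\,ds\Big|\ge1/L.$$
*Then there are a polynomial $Q(s,w)$ of degree at most $d'$ and a set $E'\subset E$ with $|E'|\ge L^{-C}$ such that, for $\ell\in E'$, the function $\phi(\ell,s)+P_\ell(s)-Q(s,\ell(s))$ has oscillation at most $L^C$ on $[0,1]$.*

*Remark 1.1.* We do not determine the sharp range: our $p_0$ is large and we do not compute it. Testing on functions independent of $x_3$ over a long interval shows that a bound for $\mathcal E$ implies its planar analogue. Hence $p_0\ge3$ by [LLO].

### Historical remark

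The spherical and circular maximal theorems are due to Stein [S] and Bourgain [B]. Lee, Lee and Oh [LLO] proved that the planar axis-parallel elliptic maximal operator is bounded for $p>4$ and unbounded for $p\le3$. Related multi-parameter results are in [CGY, Z], and the range $p>3$ is established in [CCGSYZ].

Nevo and Thangavelu [NT] introduced horizontal spherical means on $\mathbb H^n$. For $n\ge2$ the sharp maximal theorem is in [MS, NaT]. On $\mathbb H^1$, radial functions were treated in [BGHS], and general functions, for $p>2$, in [LSWW]. The lacunary operator of [KO] is bounded for all $p>1$. To our knowledge no finite exponent was known for $\mathcal E$.

### This paper

At frequency $\lambda$, the supremum over two parameters costs $\lambda^{2/p}$. Passing from long arcs to short arcs recovers this factor, up to a small loss, and nothing more. To gain a power we replace the ellipses by thin pieces of surfaces, called ribbons. Theorem 1.3 shows that at each step we either gain or can widen the ribbons. The widening must stop, because a surface containing a two-parameter family of our ellipses is a plane, and planes are treated separately.

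Section 3 reduces Theorems 1.1 and 1.2 to one distributional estimate. The summation over scales there uses Littlewood–Paley projections along the coordinate subgroups, following [K, KO]. Section 4 proves Theorem 1.3, and Sections 5 and 6 prove the distributional estimate.

Several ideas come from earlier work. The restriction to a narrow frequency band is modeled on Pramanik and Seeger [PS]. Theorem 1.3 is a real-variable relative of the line test of Arora and Sudan [AS]. Its proof uses the Balog–Szemerédi–Gowers theorem as in [G], a ring closure argument as in [BKT], and the doubling argument of Hyers [H]. An iterated frequency localization ending in a nonintegrability argument also appears in [LSWW], whose theorem we do not use.

### Notation

We write $A\lesssim B$ for $A\le CB$, and $\operatorname{avg}$ for a normalized integral. The constants $C$ and $c$ may change from line to line. All selections are made measurably. We use the maximum norm on lines $\ell$.

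## 2. Sublevel sets, sumsets and Littlewood–Paley projections

**Lemma 2.1.** *Let $\mathcal V$ be a finite dimensional normed space of real analytic semialgebraic functions, containing the constants, on a bounded convex open set $\Omega$. Then, for $v\in\mathcal V$:*

*(i) $|\{|v|\le1\}|\lesssim\|v\|^{-c}$.*

*(ii) $|\int_Ee^{iv}|\lesssim\operatorname{dist}(v,\mathbb R)^{-c}$ for convex $E\subset\Omega$.*

*(iii) If $|F|\le1$, the $v$ with $|\int_\Omega Fe^{iv}|\ge\beta$ lie, modulo constants, in $O(\beta^{-C})$ unit balls.*

*Proof.* Consider the supremum of the radii of balls contained in $\{|v|\le t\}$ with $\|v\|=1$. It is a semialgebraic function of $t$, and it tends to zero by compactness and analyticity. So it is $O(t^c)$, and the bound for tubular neighborhoods in [W] gives (i).

For (ii), let $R=\operatorname{dist}(v,\mathbb R)$ and choose a partial derivative of norm about $R$. Use (i) to discard the set where it is below $R^{1/2}$. Then apply van der Corput's lemma on lines, on which the derivative changes monotonicity boundedly often.

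By (ii), phases that are $C\beta^{-C}$-separated modulo constants give exponentials with inner products at most $c\beta^2$. Cauchy–Schwarz then gives (iii). ∎

Put $\mathcal RF(\ell)=\int_0^1F(s,\ell(s))\,ds$. For $|F|\le1$ supported in a fixed bounded set,
$$\|\mathcal RF(\cdot+h)-\mathcal RF\|_{L^2([-2,2]^2)}\lesssim|h|^{1/3}.\tag{2.1}$$
Indeed, by the Fourier slice theorem the frequencies above $\Lambda$ in the second variable contribute $O(\Lambda^{-1/2})$, and the others contribute $O(\Lambda|h|)$. For every set $E$ we also have
$$\int(\mathcal R1_E)^3\,d\ell\lesssim\iiint1_E(s,\ell(s))\,1_E(s',\ell(s'))\,|s-s'|\,ds\,ds'\,d\ell\le|E|^2.\tag{2.2}$$

We use the following facts about Lebesgue measure in $\mathbb R^n$; see [T]. They are stated there for open sets, and the measurable case follows by approximation.

- *Ruzsa covering.* If $|A+B|\le L|B|$, then $A$ is covered by $L$ translates of $B-B$.
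- *Plünnecke–Ruzsa.* If $|A+A|\le L|A|$, then $|mA-mA|\lesssim L^{C_m}|A|$.
- *Balog–Szemerédi–Gowers.* Suppose that $|A|\le L$ and that $a+a'$ lies in a set of measure at most $L$ for a subset of $A\times A$ of measure at least $1/L$. Then some $A'\subset A$ has $|A'|\ge L^{-C}$ and $|A'+A'|\le L^C$.

Let $X,Y,T$ be the left-invariant fields generating the coordinate axes. Fix a Schwartz function $\psi$ whose Fourier transform is compactly supported and equals one near zero. For $V\in\{X,Y,T\}$ put
$$P^V_jf=\int R_{\exp(2^juV)}f\,\psi(u)\,du,\qquad Q^V_j=P^V_{j-1}-P^V_j.$$
Let $M^V$ be the Hardy–Littlewood operator along $V$, and put $M^V_5f=(M^V|f|^5)^{1/5}$. The one-dimensional theory gives $|P^V_jf|\lesssim M^Vf$ and
$$\sum_j\|Q^V_jf\|_p^p\lesssim\|f\|_p^p\qquad(p\ge2).\tag{2.3}$$
This also holds for other smooth multipliers with the same dyadic supports.

## 3. Structure of the proof for Theorem 1.1

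Let $B$ be the unit ball. Both maximal theorems follow from the next estimate.

**Proposition 3.1.** *There is $\varepsilon_0>0$ with the following property. If $|f|\le1$ and the Fourier transform of $f$ in $(y_2,y_3)$ is supported where $|\xi|\approx\lambda\ge2$, then*
$$|\{x\in B:\mathcal E_0f(x)>\lambda^{-\varepsilon_0}\}|\lesssim\lambda^{-\varepsilon_0}\|f\|_2^2.$$

### Proof of Theorem 1.2

Let $\Delta_\Lambda$ be the Euclidean Littlewood–Paley projection on $\mathbb R^3$ to frequency $\Lambda$, and let $|f|\le1$. The part of $\Delta_\Lambda f$ with $|(\xi_2,\xi_3)|\le\Lambda^{1/2}$ has the form $\Lambda^{-1}\partial_1G$, where $|G|\lesssim1$ and $|\partial_2G|+|\partial_3G|\lesssim\Lambda^{1/2}$. Integrating by parts in $\theta$ on $|\sin\theta|\ge\Lambda^{-1/4}$ shows that its averages over $B$-centered ellipses are $O(\Lambda^{-1/4})$.

Apply Proposition 3.1 to the $O(\log\Lambda)$ remaining dyadic pieces. Together with Bernstein's bound $\|\mathcal E_0\Delta_\Lambda f\|_{L^2(B)}\lesssim\Lambda^{3/2}\|f\|_2$, this gives
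$$\int_B(\mathcal E_0\Delta_\Lambda f)^p\lesssim\big(\Lambda^{-c}+\Lambda^{3-c(p-2)}\big)\|f\|_2^2.$$
For large $p$ this is a restricted type estimate with decay. Interpolation with $L^\infty$ yields $\|\mathcal E_0\Delta_\Lambda f\|_{L^p(B)}\lesssim\Lambda^{-c}\|f\|_p$ for all larger finite $p$.

On $B$ only the values of $f$ on a fixed ball matter. For $f$ supported there, $\|\Delta_\Lambda(R_gf-f)\|_p\lesssim\min(1,\Lambda|g|)\|f\|_p$. Sum over $\Lambda$, and then over left translates of $B$. ∎

### Proof of Theorem 1.1

Take $p>5$ as in Theorem 1.2. For $V\in\{X,Y,T\}$ and $0<h\le1$,
$$\|\mathcal E_0(hVg)\|_p\lesssim h^c\big(\|g\|_p+\|hVg\|_p\big).\tag{3.1}$$
To see this, subtract from $hVg$ its average under $R_{\exp(uV)}$ over $0\le u\le h^{1/2}$. That average is $h^{1/2}(R_{\exp(h^{1/2}V)}g-g)$.

For $k\in\mathbb Z^2$, let $\mathcal E_k$ be the supremum over $2^{k_i}\le t_i\le2^{k_i+1}$. Write $P^X=P^X_{k_1}$, $P^Y=P^Y_{k_2}$ and $P^T=P^T_{k_1+k_2}$. Since $T$ is central,
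$$\begin{aligned}I={}&P^XP^Y+P^XP^T(I-P^Y)+P^YP^T(I-P^X)\\&+(I-P^X)(I-P^T)+P^X(I-P^Y)(I-P^T)+(I-P^Y)(I-P^X)P^T.\end{aligned}\tag{3.2}$$
The automorphisms $(ay_1,by_2,aby_3)$ allow us to compute with $k=0$.

*The first line of (3.2).* The point $(t_1\cos\theta,t_2\sin\theta,0)\exp(uX)\exp(vY)$ equals $\exp(y_1X)\exp(y_2Y)\exp(g(\theta)T)$, where
$$y_1=t_1\cos\theta+u,\quad y_2=t_2\sin\theta+v,\quad g(\theta)=t_1t_2\sin\theta\cos\theta-2y_1t_2\sin\theta.$$
For fixed $y_1$, the first four derivatives of $g$ are never simultaneously small. So $|g^{-1}(E)|\lesssim|E|^{1/4}$, and the image of $d\theta$ has a density bounded in $L^{5/4}$. Hence $\mathcal E_kP^XP^Yf\lesssim M^XM^YM_5^Tf$.

Similarly, the distribution of $\sin\theta$ has an $L^{5/4}$ density, so $\mathcal E_kP^XP^Tg\lesssim M^Y_5M^XM^Tg$. The same holds with $X$ and $Y$ interchanged. This controls the first line uniformly in $k$.

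*The second line of (3.2).* Expand each $I-P^V$ into the $Q^V_{-l}$, $l\ge0$, and note that $Q^V_{-l}=2^{-l}V\tilde Q^V_{-l}$ with $\tilde Q$ of the same type as $Q$. Commuting $X$ past a projection along $Y$ at scale $2^j$ produces $2^jT$ times a projection of the same kind. The same holds with $X$ and $Y$ interchanged.

- For $Q^X_{-l}Q^T_{-m}$, apply (3.1) in the direction with the larger index.
- For $P^XQ^Y_{-l}Q^T_{-m}$, use $T$ if $l\le2m$. Otherwise move $Y$ to the left; the commutator carries a factor $2^{m-l}$.
- For $Q^Y_{-l}Q^X_{-m}P^T$, use $Y$ if $l\ge m$. Otherwise move $X$ to the left; the commutator carries a factor $2^{-m}$.

Each term is therefore bounded in $L^p$ by $2^{-c(l+m)}$ times a finite sum of norms $\|Q'Q''f\|_p$, where $Q',Q''$ are dyadic projections in its two high directions. The remaining low projection has been discarded, since it is leftmost or central.

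Any two of $k_1,k_2,k_1+k_2$ are independent. So we may bound $\sup_k$ by the $\ell^p$ sum, apply (2.3) twice, and sum in $l,m$. ∎

## 4. Proof of Theorem 1.3; the line test

In this section a set is *large* if its measure is at least $L^{-C}$. A quantity takes *few values* if they are covered by $L^C$ unit balls. A *relation* in $S\subset\mathbb R$ is a signed collection of at most 100 points of $S$ with $\sum\pm1=\sum\pm w_i=\sum\pm w_i^2=0$.

**Lemma 4.1.** *Let $S\subset[-4,4]$ be large, $\mu$ a bounded function, and $\psi$ a polynomial of bounded degree. Suppose that $\sum\pm\mu(w_i)$ and $\sum\pm(w_i\mu(w_i)-\psi(w_i))$ take few values on relations in $S$. Then $\mu$ is within $L^C$ of a quadratic polynomial on a large subset of $S$. The exponent does not depend on $\sup|\mu|$.*

*Proof.* Here $\Delta_h$ is the difference operator.

*Step 1: additivity.* Two parallelograms $(w,w+h,w+k,w+h+k)$ in $S$ with the same $hk$ form a relation. So there is a function $B$ such that $\Delta_h\Delta_k\mu(w)-B(hk)$ takes few values.

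By Cauchy–Schwarz, the set of three-dimensional cubes $(w;h_1,h_2,h_3)$ in $S$ is large. Each cube is a relation, and with $\Delta^3=\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}$ and $\{i,j,k\}=\{1,2,3\}$,
$$\Delta^3(w\mu)=w\Delta^3\mu+\sum_ih_i\,\Delta_{h_j}\Delta_{h_k}\mu(w+h_i).\tag{4.1}$$
By pigeonholing, $\sum_ih_iB(h_jh_k)$ is within $L^C$ of a polynomial in $(w,h)$ on a large set of cubes. We may assume $|h_i|\ge L^{-C}$. Fix $w$, $h_1h_2$ and $h_1h_3$, and vary $h_1$. We obtain a large set $\mathcal X$ of values $x=h_2h_3$, of one sign and with $|x|\ge L^{-C}$, on which $B(x)$ is within $L^C$ of a Laurent polynomial in $\sqrt{|x|}$ of bounded degree.

On additive quadruples in $\mathcal X$, the sum $\sum\pm B(x_i)$ takes few values. Pigeonholing and Lemma 2.1(i) show that the Laurent polynomial is within $L^C$ of an affine function on $\mathcal X$. Subtract a suitable $cw^2$ from $\mu$ and $cw^3$ from $\psi$. The hypothesis is preserved, and now $B$ takes few values on $\mathcal X$.

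Consider signed sums of at most eight points with $\sum\pm1=\sum\pm w_i=0$, and put $x=\frac12\sum\pm w_i^2$. Choose a maximal family of them for which the sets $x_j+\mathcal X$ are disjoint. It has at most $L^C$ members. Every other such sum satisfies $x+x'=x_j+x''$ with $x',x''\in\mathcal X$, which gives a relation. Thus $\sum\pm\mu(w_i)$ takes few values on all these sums.

Returning to (4.1), we find that $\Delta^3\psi$ is within $L^C$ of an affine function of $(w,h)$ on a large set. It is divisible by $h_1h_2h_3$, so Lemma 2.1(i) shows that $\psi$ is within $L^C$ of a quadratic. We may therefore assume $\psi=0$.

*Step 2: an approximate ring.* We work in the ring $\mathbb R[\iota]\cong\mathbb R^2$ with $\iota^2=0$. Put $\tilde w=w+\iota\mu(w)$, so that $\tilde w^2=w^2+2\iota w\mu(w)$, and let
$$\mathcal U=\tilde S-\tilde S+\iota[-1,1].$$
This set is large and symmetric. By Step 1, $\mathcal U+\mathcal U$ meets every vertical line in few values.

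Call $t$ *controlled* if $|\operatorname{Re}t|\le L^C$ and $t\mathcal U$ is covered by $L^C$ translates of $\mathcal U+\mathcal U$. By Ruzsa's lemmas, the covering condition is equivalent to $|\mathcal U+t\mathcal U|\le L^C$. After increasing $C$, sums, differences and products of controlled elements are controlled. So is the inverse of a controlled $t$ with $|\operatorname{Re}t|\ge L^{-C}$. Since $\iota y\,\mathcal U$ is a vertical set of length at least $|y|L^{-C}$,
$$\iota y\text{ controlled}\ \Longrightarrow\ |y|\le L^C.\tag{4.2}$$

By Step 1 there is a large set $\mathcal T$ of $h$, with $|h|\ge L^{-C}$, having the following property. For some $\tilde h$ with real part $h$ and some large $S_h\subset S\cap(S-h)$, we have $\widetilde{w+h}=\tilde w+\tilde h+\iota O(1)$ on $S_h$.

For $w,w'\in S_h$, the element $2\tilde h(\tilde w-\tilde w')$ equals, up to $\iota O(1)$, the signed sum of the squares $\tilde w_i^2$ over a parallelogram. By hypothesis, the sums of four such elements, thickened by $\iota O(1)$, fill a set of measure at most $L^C$. Also $\mathcal U$ is covered by $L^C$ translates of $\tilde S_h-\tilde S_h+\iota[-2,2]$. Hence $|\tilde h\,\mathcal U+\tilde h_0\,\mathcal U|\le L^C$ for $h,h_0\in\mathcal T$. Fix $h_0$ with $|h_0|\ge\frac12\sup_{\mathcal T}|h|$. Then each $\tilde h/\tilde h_0$ is controlled.

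*Step 3: the ring is real.* Let $x\in[-2,2]$. Some level set of $(h_1,h_3)\mapsto h_1-xh_3$ in $\mathcal T^2$ is large. Hence $h_1-h_2=x(h_3-h_4)$ for some $h_i\in\mathcal T$ with $|h_3-h_4|\ge L^{-C}$. Therefore
$$\frac{\tilde h_1-\tilde h_2}{\tilde h_3-\tilde h_4}=x+\iota d(x)$$
is controlled, with an exponent independent of $x$. The function $d$ is bounded because $\mu$ is.

By (4.2), $d(2x)=2d(x)+O(L^C)$ and $d(x+1)=d(x)+O(L^C)$. These give $2\sup_{[0,1]}|d|\le\sup_{[0,1]}|d|+L^C$, so $|d|\le L^C$. Applying (4.2) once more shows that $\tilde h/\tilde h_0$ is real up to $\iota O(L^C)$. Thus, for some constant $m$, we have $\mu(w+h)-\mu(w)=mh+O(L^C)$ on a large set of $(w,h)$. Fixing $w$ finishes the proof. ∎

### Proof of Theorem 1.3

We may assume that the $P_\ell$ are bounded and, after adjusting their constant terms, that the integrals are positive. Let $g_b(s,w)$ equal $e^{i(\phi+P_\ell)}$ for $\ell=(w-bs,b)\in E$, and zero otherwise. Then $\|\int g_b\,db\|_2\gtrsim L^{-2}$. So there is $b_0$ with $\int|\langle g_b,g_{b_0}\rangle|\,db\gtrsim L^{-4}$.

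After a shear, $b_0=0$. Subtracting a polynomial in $(s,\ell(s))$ from $\phi$, we may suppose that
$$g_0=\overline{c(w)}\,e^{i(\mu(w)s+\nu(w)s^2)},\qquad|c|\le1.$$
Discard the lines with $|b|<L^{-C}$. For $S\subset[-4,4]$ set
$$I(S)=\int_E\Big|\int_0^1(c1_S)(w)\,e^{i(\phi+P_\ell-\mu(w)s-\nu(w)s^2)}\Big|_{w=\ell(s)}ds\Big|\,d\ell.$$
Then $I([-4,4])\ge L^{-C_1}$.

*Claim. If $I(S)\ge L^{-C_1}/2$, then $\mu$ and $\nu$ are within $L^C$ of polynomials of bounded degree on a common large subset of $S$.*

Parametrize $\ell$ by $w$, so that $s=x+yw$ with $x=-a/b$ and $y=1/b$. Let $G_\ell(w)$ be the integrand without $P_\ell$. For a large set of $\ell$, the function $\int G_\ell(w)e^{i(p_1w+p_2w^2)}dw$ is at least $L^{-C}$ in modulus on a large set of $p$.

Integrate its eighth power in $p$ and $\ell$, and apply Plancherel's theorem. The image of Lebesgue measure on $[-4,4]^4$ under $\Gamma=(\sum w_i,\sum w_i^2)$ has bounded density. We obtain a large set of pairs in $S^4\times S^4$ with equal $\Gamma$, for the natural measure on such pairs, at which an oscillatory integral in $\ell$ is at least $L^{-C}$. For each sign of $b$ the domain of that integral is convex. Its phase is
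$$\sum_{i=1}^8\pm\big[\phi(\ell,x+yw_i)-\mu(w_i)(x+yw_i)-\nu(w_i)(x+yw_i)^2\big],$$
a Laurent polynomial in $x,y$.

By Lemma 2.1(ii), the coefficients of $x,y,x^2,xy$ are $O(L^C)$. In other words $|\sum\pm\Theta(w_i)|\le L^C$, where
$$\Theta=(\mu-\psi_1,\ w\mu-\psi_2,\ \nu-\psi_3,\ w\nu-\psi_4)$$
and the $\psi_j$ are polynomials of bounded degree. So on a large subset of $S^4$, the sum $\sum\Theta(w_i)$ is within $L^C$ of a function of $\Gamma$.

Let $\Sigma(w)=(w,w^2,\Theta(w))$, let $\mathcal O$ be a ball of radius $L^C$ in the last four variables, and put $A=\Sigma(S)+\Sigma(S)+\mathcal O$. The map $(w_1+w_2,w_1^2+w_2^2)$ is two-to-one with Jacobian $2|w_1-w_2|$. Thus $A$ is a thickened graph and satisfies the hypothesis of the Balog–Szemerédi–Gowers theorem. Let $A'$ be the resulting subset.

By Fubini's theorem, there is a large $S'\subset S$ with $\Sigma(S')$ contained in a translate of $A'+\mathcal O$. Ruzsa's lemmas give $|mA'-mA'+m\mathcal O|\le L^{C_m}$. Translates of $A'$ by $L^C$-separated vertical vectors are disjoint. Hence $\sum\pm\Theta(w_i)$ takes few values on relations in $S'$. Apply Lemma 4.1 to $\mu-\psi_1$, and then to $\nu-\psi_3$ on the resulting subset. This proves the claim.

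Remove such subsets successively until the remainder has $I<L^{-C_1}/2$. There are at most $L^C$ of them. Subdivide them so that, after adding constants to the polynomials, the errors in $\mu$ and $\nu$ are at most $L^{-C_1}/100$. Replace $\mu,\nu$ by these polynomials and pigeonhole.

We get a set $S'$, a polynomial $Q_0(s,w)$ and a large set of $\ell$ along which $c1_{S'}$ has correlation at least $L^{-C}$ with the phase $\phi+P_\ell-Q_0$. This phase is a polynomial of bounded degree in $w$. Pigeonhole the endpoints of $\ell([0,1])$ to accuracy $L^{-C}$ and apply Lemma 2.1(iii). For a large set of $\ell$, the phase is within $L^C$ of one fixed polynomial $Q_1(w)$, modulo constants. Take $Q=Q_0+Q_1$. ∎

We need a version that loses only a constant factor in the correlation. Write $T(\ell,P)$ for the integral in Theorem 1.3 with $P_\ell=P$.

**Corollary 4.2.** *There is $c=c(d)>0$ with the following property. Let $K$ be large, $H\ge1$, $\|\phi\|\le H$ and $|F|\le1$. There is $\mathcal B\subset[-1,1]^2$ with $|\mathcal B|\le K^{-c}$ such that whenever $\ell\notin\mathcal B$, $\|P\|\le H$ and $|T(\ell,P)|\ge K^{-c}$, some polynomial $Q$ of bounded degree with $\|Q\|\le KH$ satisfies:*

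*(a) if $|\ell'-\ell|\le1/K$, then $Q(s,\ell'(s))-\phi(\ell',s)$ is within $K^{-1/2}$ of a quadratic in $s$;*

*(b) $\big|\operatorname{avg}_{|\ell'-\ell|\le1/K}\mathcal R(Fe^{iQ})(\ell')\big|\ge|T(\ell,P)|/2$.*

*Proof.* Let $\mathcal B$ be the set where this fails for some $P=P_\ell$, and suppose that $|\mathcal B|>1/L$ with $L=K^c$. By Theorem 1.3, on a large $E'\subset\mathcal B$ we have
$$\phi+P_\ell=Q_0(s,\ell(s))+c_\ell+R_\ell(s),\qquad\|R_\ell\|\le L^C.$$
Shrink $E'$ so that $R_\ell=R+O(L^{-2})$ for one polynomial $R$.

By Lemma 2.1(i), the polynomial $\partial_s^3(\phi-Q_0(s,\ell(s)))$ has coefficients $O(L^C)$, and we may take $\|Q_0\|\lesssim L^CH$. For small $c$, the polynomial $Q=Q_0+c_\ell+R_\ell$ therefore satisfies the size bound and (a). By (2.1) for $Fe^{i(Q_0+R)}$, it satisfies (b) for all $\ell\in E'$ outside a set of measure $O(L^4K^{-2/3})$. This is less than $|E'|$ for small $c$, a contradiction. ∎

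## 5. Proof of Proposition 3.1; passage to shorter arcs

### 5.1. Parameters

We may assume that $\lambda$ is large. Put
$$\delta=1/\lambda,\quad\rho=\delta^{c_0},\quad\eta_0=\delta^{c_1},\quad K=\lambda^\varepsilon,\quad\beta=K^{-\kappa},\quad W=K^2,$$
rounding lengths to powers of two. Here $c_0$ is a small absolute constant. Then $c_1,\kappa,\varepsilon,\varepsilon_0$ are chosen in this order, each small in terms of the preceding ones. We also fix a chain
$$W\ll\sigma^{-1}\ll H\ll M\ll N\ll\tau^{-1}\ll N',$$
in which each term is a large fixed power of the preceding one.

The exponents in this chain, and all exponents $C,c$ below, depend only on $c_0$. Implicit constants may depend on all the chosen exponents. We write $A\lessapprox B$ for $A\lesssim\delta^{-C\kappa}B$; this absorbs factors $K^{C/\kappa}$. Amplitudes $\alpha$ will always be at least $M^{-4}$, and errors $O(M^{-5})$ are called *negligible*.

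### 5.2. The curves

Let $z=(x,t)$. Each half of the ellipse is a graph over $s=x_1+t_1\cos\theta$:
$$\gamma_z(s)=(y_2,\ x_3+x_1y_2-x_2s),\qquad y_2=x_2+t_2\sin\theta.$$
Put $e_2=(1,x_1)$, and note that $\partial_t\gamma_z$ is parallel to $e_2$. A *field* is a derivative of $\gamma_z$ in $z$.

Left translations and dilations are affine and preserve both our ellipses and the family of planes $y_1=s$. So we may compute at $x=0$, $t=(1,1)$. There the fields are $(A/\sin\theta)e_2+(0,B)$, where
$$A=\dot x_1\cos\theta+\dot x_2\sin\theta+g+n\cos2\theta,\qquad B=\dot x_3+\dot x_1\sin\theta-\dot x_2\cos\theta,\tag{5.1}$$
with $2g=\dot t_1+\dot t_2$ and $2n=\dot t_1-\dot t_2$.

**Lemma 5.1.** *Suppose $\sin2\theta\ne0$ at $(z,s_0)$. The fields with $J(s_0)=J'(s_0)=0$ are the multiples of one field $J_*$, which can be normalized so that $e_1(z,s_0)=J_*''(s_0)$ satisfies $e_2\wedge e_1=1$. In the basis $e_1(z,s),e_2$, the $e_2$-coefficient of $J_*(s)$ vanishes to order exactly three at $s_0$. For a field with $J(s_0)=0$ and $J'(s_0)=e_1$, it vanishes to order exactly two.*

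*Proof.* Let $u=\theta-\theta_0$ and $k=\cot2\theta_0$. Solving (5.1) shows that $J_*$ is a multiple of
$$B=1-\cos u,\qquad A=\sin u-\tfrac12\sin2u-k\sin^2u.$$
Hence the $e_2$-coefficient is $(A+2B\cot2\theta)/\sin\theta$. For the displayed field its numerator is $-(\frac32+2k^2)u^3+O(u^4)$.

Modulo $J_*$, the second field is a multiple of
$$B=\sin u,\qquad A=\cos u-1+k^2(\cos2u-1)-k\sin2u.$$
Here the numerator is $-(\frac92+6k^2)u^2+O(u^3)$. ∎

In particular $\gamma(s_0)$, $\gamma'(s_0)$ and a component of $\gamma''(s_0)$ are local coordinates in $z$. We call them *jet coordinates*.

### 5.3. Decomposition

Suppose $|E_tf(x)|>\lambda^{-\varepsilon_0}$. Discard the angles with $|\sin2\theta|\le c\lambda^{-\varepsilon_0}$ and cut the rest into $s$-intervals of length $1/K$. On each of these, $d\theta/ds$ is constant up to $O(\lambda^{C\varepsilon_0}/K)$. At a cost $K^C$ in measure, we may fix a half of the ellipse, an interval $I_0$ and a ball $Z\ni z$ of radius $1/K$ such that
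$$|\operatorname{avg}_{I_0}f(s,\gamma_z(s))|\gtrsim\lambda^{-\varepsilon_0}.$$
On bounded dilates of $Z\times I_0$, all the geometric quantities above are analytic, with upper and lower bounds that are powers of $\lambda^{\varepsilon_0}$. These factors are absorbed by $\beta^{-1}$.

Decompose $\xi\cdot e_i(z,s)$ dyadically into ranges of size $\lambda_i=\eta_i\lambda$. We stop at the *lowest* ranges $\eta_1=\delta^{2/9}$ and $\eta_2=\eta_0$, which include the origin. Subdivide each range by bump functions $\chi_i$ on intervals of length $\lambda_i/M$ centered at $\zeta_i$. We have $\beta\le\max\eta_i\le\beta^{-1}$.

Fix one of these $O(M^2\log^2\lambda)$ pieces. Put $\eta=\min\eta_i$, define $\xi^0(z,s)$ by $\xi^0\cdot e_i=\zeta_i$, and let
$$f_{z,s}=\chi_1(D\cdot e_1)\chi_2(D\cdot e_2)f(s,\cdot),\qquad u_I(z)=\operatorname{avg}_If_{z,s}(\gamma_z(s)).$$
Then $|f_{z,s}|\lesssim1$, and differentiating the multiplier in $(z,s)$ costs at most $M^2/\eta$. Summing over dyadic $I\subset I_0$, define
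$$m(r,\alpha)=r\sum_{|I|=r}|\{z\in Z:|u_I(z)|\ge\alpha\}|.$$
On the right side of an inequality we allow $Z$ to be doubled. This will happen a bounded number of times.

Since $|\partial_tu_{I_0}|\le K^C\lambda_2$, the set of $x$ with $\sup_t|u_{I_0}|\ge2M^{-3}$ has measure at most $K^C\lambda_2^2\,m(1/K,M^{-3})$. It therefore suffices to prove
$$\lambda_2^2\,m(1/K,M^{-3})\lessapprox\eta_0\|f\|_2^2.\tag{5.2}$$

There are two elementary bounds:
$$m(r,\alpha)\le\frac r{r'}\,m(r',\alpha)\quad(r'\le r),\qquad m(r,\alpha)\lessapprox\frac\delta r\|f\|_2^2.\tag{5.3}$$
The first is pigeonholing. For the second, write $u_I$ as a superposition of averages of $f$ over the curves $\gamma_z-v_1e_1-v_2e_2$, with $|v|\le\delta^{1/2}$ up to a negligible tail. For fixed $v$, let $T_s$ be composition with this curve at $s$, cut off smoothly in $z$. Position and difference quotient are submersive in $z$. So $T_s^*T_{s'}$ has kernel $|s-s'|^{-2}k(y,\frac{y'-y}{s'-s})$ with $k$ smooth. On frequency $\lambda$ its norm is at most $K^C(1+\lambda|s-s'|)^{-2}$. Schur's test and Chebyshev's inequality give the bound.

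### 5.4. The two main estimates

**Proposition 5.2.** *Suppose that either*

*(a) $d=2$, the range $\eta_1$ is not lowest, and $N'(\delta/\eta_1\eta)^{1/2}\le r\le\min(\eta_1,1)/N'$; or*

*(b) $d=3$ and $N'\eta_1\le r\le1/N'$.*

*Then*
$$m(r,\alpha)\lesssim\beta^{-C}\sigma^{d(d+1)/2}\,m(\sigma r,\alpha/4)+K^Cm(\tau r,\alpha/2\beta).$$

Iterate this, keeping the larger term each time. There are $O(1/\varepsilon)$ steps, so the factors $\beta^{-C}$ cost $\delta^{-C\kappa}$ in total. The second term occurs at most $C/\kappa$ times, because it increases $\alpha$ and the amplitudes are bounded. By (5.3) we may also drop the margins $N'$. So for $r'\le r$ in either range, and some $\alpha'\gtrsim\alpha$,
$$m(r,\alpha)\lessapprox(r'/r)^{d(d+1)/2}\,m(r',\alpha').\tag{5.4}$$

**Proposition 5.3.** *There is $c_2>0$, depending only on $c_0$, such that if $\eta_1,\eta_2>\eta_0$, then for some $\alpha'\gtrsim\alpha$*
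$$m(\rho,\alpha)\lessapprox\delta^{c_2}\eta_0^{-C}\rho^3\,m(\rho^2,\alpha').$$

*Proof of (5.2).* We estimate $m(1/K,M^{-3})/\|f\|_2^2$, always finishing with the second bound in (5.3).

- If $\eta_1=\delta^{2/9}$, use (b) down to $r=\eta_1$. The result is $\eta_1^5\delta=\delta^{2+1/9}$.
- If $\delta^{2/9}<\eta_1\le\eta_0$, use (b) down to $\eta_1$ and then (a) down to $r=\delta^{1/2}/\eta_1$. The result is $\eta_1^6(r/\eta_1)^3\delta/r=\eta_1\delta^2$.
- If $\eta_2=\eta_0$, use (a) down to $r=(\delta/\eta_0)^{1/2}$. The result is $\delta^2/\eta_0$, and here $\lambda_2^2=\eta_0^2\lambda^2$.
- Otherwise, use (5.3) down to $\eta_0$, then (a) down to $\rho$, then Proposition 5.3, and then (a) down to $\delta^{1/2}/\eta_0$. The result is $\delta^{2+c_2}\eta_0^{-C}$.

Since $c_1$ is small compared with $c_2$, each case gives (5.2). ∎

### Proof of Proposition 5.2

Fix $I=[s_0,s_0+r]$ and use jet coordinates at $s_0$. We choose fields $J_0,\dots,J_d$ as follows.

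- Take $i$ with $\eta_i\ge\beta$. The fields $J_0$ and $J_1$ move $\gamma(s_0)$ and $\gamma'(s_0)$ in the direction $e_i$, by about $\delta$ and $\delta/r$.
- In case (a), $J_2$ is about $\delta(\eta_1r^2)^{-1}J_*$.
- In case (b), $J_2$ is about $\delta/r^2$ times the second field of Lemma 5.1, and $J_3$ is about $\delta r^{-3}J_*$.

By Lemma 5.1 they can be normalized so that, on $I$,
$$\xi^0\cdot J_j(s)=\Big(\frac{s-s_0}r\Big)^j+O(K/N').\tag{5.5}$$
Writing $J_j=v_1e_1+v_2e_2$, we also have $|v_1|\le\beta^{-C}\delta/\max(\eta_1,r)$ and $|v_2|\le\beta^{-C}\delta$.

Put $\Lambda=H^2\delta/(\eta_1r^2)$ in case (a) and $\Lambda=H^2\delta/r^3$ in case (b). The hypotheses make $\lambda r^2\Lambda^2$ and $M^2\Lambda/\eta$ negligible. In case (b), $H^2\Lambda/r$ is negligible too. Since $\partial_z^2\gamma_z=O(\beta^{-C}r^2)$ on $I$, we may linearize $\gamma_z$ and freeze both the multiplier and the $J_j$ on cubes of side $\Lambda$. Slice each cube by translates of the span of the $J_j$, and tile the slices by boxes $\{\sum q_jJ_j:|q_j|\le H\}$.

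Call the index $i$ *active* if $\eta_i\ge r/N$. Within a tile, the displacement along an inactive $e_i$ has a negligible effect. For $z_0$ with $|u_I(z_0)|\ge\alpha$, put
$$F(s,v)=\operatorname{avg}_{s'\in I''}f_{z_0,s'}\big(\gamma_{z_0}(s')+v_1e_1+v_2e_2\big).$$
Here $I''\ni s$ is dyadic of length $\tau r$, and $v_i=0$ for inactive $i$. Call $z_0$ *calm* if $|F|\le\alpha/\beta$ for $s\in I$ and $|v_i|\le KM/\lambda_i$.

If $z_0$ is not calm, we may take the offending $v$ from a net of $K^C$ points. Translate the position of the curve at one point of $I''$ by $v_1e_1+v_2e_2$. Since $|v|r\lesssim KMN\delta$, the resulting curve $z'$ has $|u_{I''}(z')|\ge\alpha/2\beta$. The map $z_0\mapsto z'$ is close to the identity in $C^1$. This accounts for the second term of the proposition.

Now let $z_0$ be calm. The function $e^{-i\zeta\cdot v}F(s,v)$ has frequencies $O(\lambda_i/M)$ in $v_i$. The local Bernstein inequality, whose tails are $O(K^{-j})$ for every $j$, gives
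$$F(s,v)=e^{i\zeta\cdot v}F(s,0)+O(\beta^2\alpha)\qquad(|v_i|\lesssim H^2/\lambda_i).\tag{5.6}$$
Write $q(s)=\sum q_j((s-s_0)/r)^j$. By (5.5), for $|q_j|\lesssim H$ and dyadic $I'\subset I$ of length at least $\sigma r$,
$$u_{I'}\Big(z_0+\sum q_jJ_j\Big)=\operatorname{avg}_{I'}F(s,0)e^{iq(s)}+O(\beta^2\alpha).$$
By Lemma 2.1(iii), the set of $q$ in the tile with $|u_I|\ge\alpha$ has measure $O(\beta^{-C}H)$.

On the other hand, a proportion $\gtrsim\beta$ of the intervals $I'$ of length $\sigma r$ have $|u_{I'}(z_0)|\ge\alpha/2$. For these, $|u_{I'}|\ge\alpha/4$ whenever $q$ varies by at most $\beta^2$ on $I'$. Such $q$ fill a set of measure $\gtrsim\beta^{2d}H\sigma^{-d(d+1)/2}$ in a bounded dilate of the tile. Compare the two measures, sum over tiles, and integrate over slices. ∎

## 6. Proof of Proposition 5.3; ribbons

### 6.1. Local geometry

Fix a dyadic interval $I_*$ of length $\rho$ and a ball $Z_*$ of radius $\rho$, with centers $s_*,z_*$. With negligible error we freeze the multiplier at $(z_*,s_*)$, and we write $f$ for the filtered function. On the planes $y_1=s$ use the linear coordinates
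$$h=\delta\,\xi^0\cdot y,\qquad w=\eta_0^{-C}e_1\wedge y,$$
with $\xi^0,e_1$ taken at $(z_*,s_*)$. Then $f$ has frequency $\lambda(1+O(1/M))$ in $h$ and $O(\lambda)$ in $w$. Write $\gamma_z=(w_z,h_z)$. With error $O(\delta^{10})$, we replace these functions by Taylor polynomials in $s$ of degree $O(1/c_0)$.

Let $I\subset I_*$ have length $r\ge\rho^2$, let $\delta^2\le\omega\le\rho^9$, and fix a curve $z_0$. Rescale $s$ so that $I=[0,1]$, and put $v=(w-w_{z_0})/\omega$ and $k=(h-h_{z_0})/\omega$. Label nearby curves by the Taylor polynomials $\ell$ of $v$ and $P$ of $k$ at $s=0$, of degrees one and two. For $|\ell|,|P|\le\rho^{-1}$ they are given by
$$(v,k)=(\ell(s),P(s))+\mathcal N(\ell,P,s),\qquad\mathcal N(0,0,s)=0,\tag{6.1}$$
where the derivatives of $\mathcal N$ involving $\ell$ or $P$ are $O(\rho^{1/2})$. Indeed, at fixed 1-jet we have $\partial w''/\partial h''=O(\rho\eta_0^{-C})$ by the choice of $w$, and every other term carries a factor $r$. Further derivatives in $(\ell,P)$ carry factors $\omega/r^2\le\rho^5$. So $\mathcal N$ agrees with a polynomial of degree $O(1/c_0)$ up to $O(\delta^5)$.

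Let $\|\cdot\|$ be the supremum on the strip $|v|\le2$. A polynomial $\Psi(s,w)$ is *tame* if $\|\Psi-h_{z_0}\|\lesssim\rho^{-1/8}\omega$. The *height* of a curve over $\Psi$ is $h_z-\Psi(s,w_z)$. The curve *osculates* $\Psi$ at a point if the 2-jet of its height vanishes there. Let $\mathcal D\Psi(\ell,s)$ be the restriction of $\Psi$ to $v=\ell(s)$ minus its 2-jet at $s=0$.

**Lemma 6.1.** *Let $\Psi$ be tame and of bounded degree. For $|\ell|\lesssim1$, exactly one of the curves (6.1) with label $\ell$ osculates $\Psi$ at $s=0$. It satisfies $v=\ell(s)+O(\rho^{1/4})$, also after differentiation in $\ell$. Its height $\phi_\Psi(\ell,s)$ has the following properties.*

*(i) It agrees in $C^3$, up to $O(\delta^3)$, with a polynomial whose degree depends only on $c_0$ and $\deg\Psi$.*

*(ii) If $\Psi+\Psi'$ is tame, then $\phi_{\Psi+\Psi'}=\phi_\Psi-\mathcal D\Psi'+O(\rho^{1/4}\|\Psi'\|)$.*

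*(iii) There is $D$, depending only on $c_0$, such that if $|\phi_\Psi|\le\Lambda$ with $\Lambda\ge\delta^2$, then $\Psi$ is within $O(\Lambda)$ of a polynomial of degree at most $D$ on the strip.*

*(iv) The analogous curves osculating at another point $s_1\in I$ have height $O(\sup|\phi_\Psi|\,|s-s_1|^3+\delta^3)$.*

*Proof.* Write the graph as $k=\psi(s,v)$. Osculation means that $P$ is the 2-jet of $\psi(s,\ell+\mathcal N_1(\ell,P,s))$. This is a contraction with constant $O(\rho^{3/8})$, which gives existence, uniqueness and (ii). Stopping the iteration after $O(1/c_0)$ steps gives (i). The same argument works at any point of $I$.

For (iii), start with $\Psi_0=h_{z_0}$ and put $\Psi'=\Psi-\Psi_j$. By (ii),
$$\mathcal D\Psi'=\phi_{\Psi_j}+O(\Lambda+\rho^{1/4}\|\Psi'\|).$$
The operator $\mathcal D$ sends a homogeneous polynomial in $(s,v)$ to one of the same degree in $(s,a)$, and it is injective in degrees at least three. By (i), the terms of $\Psi'$ above a degree determined by $\deg\Psi_j$ are therefore $O(\Lambda+\rho^{1/4}\|\Psi'\|)$. Add the other terms to $\Psi_j$ to define $\Psi_{j+1}$. After $O(1/c_0)$ steps the error is $O(\Lambda)$.

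For (iv), let $P'$ be the 2-jet of the height at $0$. By (ii) applied to $\Psi+P'$, the height is $P'+\phi_\Psi+O(\rho^{1/4}\|P'\|)$, and it is a polynomial up to $O(\delta^3)$. Its 2-jet vanishes at $s_1$, so $\|P'\|\lesssim\sup|\phi_\Psi|+\delta^3$. Taylor's formula finishes the proof. ∎

A *ribbon* of size $(r,\omega)$ consists of a dyadic interval $I$, a tame polynomial $\Psi$ of degree at most $D$, and an *axis* $z_0$ osculating $\Psi$ at the left endpoint of $I$. We require
$$|\phi_\Psi(\ell,s)|\lesssim\beta^2\delta\qquad(|\ell|\le1).\tag{6.2}$$
Thus a ribbon is swept out, to this accuracy, by a two-parameter family of ellipses. Its *amplitude* is
$$U=\operatorname{avg}_{|\ell|\le1}\int_0^1f(s,w,\Psi(s,w))\big|_{v=\ell(s)}\,ds=\iint\chi(s,v)\,f(s,w,\Psi)\,ds\,dv,$$
where $\chi$ is a fixed bounded density of bounded variation. It is an *$\alpha$-ribbon* if $|U|\ge\alpha$.

**Lemma 6.2.** *An $\alpha$-ribbon satisfies $\|\partial_w\Psi\|\le K^C(1+\delta/\omega)$ and $\omega<\rho^{10}$.*

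*Proof.* Write $f=\delta\,\partial_hG$ with $|G|\lesssim1$ and $|\partial_wG|\lesssim\lambda$. On the graph,
$$f=\frac\delta{\Psi_w}\Big(\frac{dG}{dw}-\partial_wG\Big).$$
Integration by parts shows that the set $|\Psi_w|\ge S$ contributes $O((1+\delta/\omega)/S)$ to $U$. So $|\Psi_w|\lesssim(1+\delta/\omega)/\alpha$ on a proportion $\gtrsim\alpha$ of the strip. Lemma 2.1(i) gives the first claim.

Suppose now that $\omega\ge\rho^{10}$.

*The ribbon is not parallel to $e_2$.* Let $e_2(z_*)$ be parallel to $\partial_w+\mu\partial_h$. Since $\eta_2$ is not lowest, $f=\lambda_2^{-1}\partial_{e_2}G$ with $G$ bounded and of frequency $O(\lambda\eta_0^{-C})$. Integration by parts gives
$$|U|\le\eta_0^{-C}\big(\delta/\omega+\|\Psi_w-\mu\|\big).$$
So there is a point $y$ of the ribbon, over some $s_1$, at which $|\Psi_w-\mu|\ge\rho^{1/2}$.

*The eccentricity is almost constant.* From here on the exponents $C$ of $\rho$ are absolute, and we put $\Delta=\delta\rho^{-C}$. Consider the curves osculating $\Psi$ at $s_1$, labeled by their 1-jets $(a,b)$ there. By Lemma 6.1, their heights and the $(a,b)$-derivatives of these heights are $O(\delta)$. So the fields $\partial_a\gamma$ and $\partial_b\gamma$ are tangent to the graph up to $O(\delta)$. They are independent, with bounds $\rho^{\pm C}$, because their $v$-components are close to $1$ and $s-s_1$.

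At a curve through $y$, normalize as in (5.1). Choose an orthonormal basis $(A,B),(\tilde A,\tilde B)$ of the span of these two fields with $\tilde n=0$. The trigonometric polynomial $A\tilde B-\tilde AB$ is $O(\Delta)$ on an arc of length at least $\rho^3$. After increasing $C$, all its coefficients are $O(\Delta)$.

Suppose $|n|\ge\Delta^{1/4}$. The terms of degree three show that $\tilde A$ and $\tilde B$ are constant up to $O(\Delta^{3/4})$. The terms of degree two then give $\tilde B=O(\Delta^{1/2})$. Hence $|\tilde A|\approx1$ and $B=O(\Delta^{1/2})$. Thus $\partial_a\gamma(s_1)$ is parallel to $e_2(z)$ up to $\Delta^{1/2}\rho^{-C}$. But this vector is $\omega(\partial_w+\Psi_w\partial_h)$, and $e_2(z)=e_2(z_*)+O(\rho)$. For small $c_0$ this contradicts the choice of $y$.

Therefore $|n|\le\Delta^{1/4}$. Along the pencil of these curves through $y$, the quantity $\mathsf e=t_2^2/t_1^2$ varies by at most $\Delta^{1/4}\rho^{-C}$.

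*Such a pencil cannot osculate a surface.* Translate $y$ to the origin and return to the original coordinates. Let $\mathbf n$ be the unit normal of the graph there. Consider an ellipse through the origin with horizontal center $-(\mathsf a,\mathsf b)$ and tangent $(1,p,q)$. Differentiating its two equations gives
$$q=\mathsf b-\mathsf ap,\qquad\mathsf e\mathsf a+\mathsf bp=0,\qquad\mathsf e+p^2+\mathsf by_2''=0,\qquad y_3''=-\mathsf ay_2''.$$
If $\mathbf n\cdot(1,p,q)=0$, it follows that
$$\mathbf n\cdot(0,y_2'',y_3'')=-\frac{(\mathsf e+p^2)(\mathsf en_2-n_1p)}{\mathsf eq}.\tag{6.3}$$
Along the pencil, $(p,q)=(p_1,q_1)+u(n_3,-n_2)$, with $u$ in an interval of length at least $\rho^C$. By osculation, the left side of (6.3) is a quadratic polynomial in $u$, given by the second fundamental form.

For fixed $\mathsf e$, the third derivative in $u$ of the right side is
$$-\frac{6(n_1^2+\mathsf en_2^2)^2}{\mathsf eq^4}.$$
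Its modulus is at least $\rho$, because $|q|\ge|\mathsf b|\ge\beta$ and $n_1+n_2p+n_3q=0$. Taking a third divided difference gives $\rho^C\lesssim\Delta^{1/4}$. This is false for a small absolute $c_0$. ∎

### 6.2. Widening and narrowing

Two ribbons of the same size over the same interval are *close* if $|w_{z_0}-w_{z_0'}|\le\omega$ on $I$ and $\|\Psi-\Psi'\|\le\delta$. A family is *separated* if no two members are close. By (6.1), nearby axes differ in $v$ by a line, up to a negligible error. So closeness is, up to constants, closeness in a finite dimensional normed space, and the usual doubling and bounded overlap properties hold.

Let $\Phi(r,\omega,\alpha)$ be $\omega^2$ times the largest cardinality of a separated family of $\alpha$-ribbons of size $(r,\omega)$ with axes in $Z_*$. As before, $Z_*$ may be doubled at each step, and the implicit constant in (6.2) may increase.

**Lemma 6.3.** *Let $\rho^{1.06}\le r\le\rho$ and $\omega\ge\delta\rho^{0.06}$. Put $\Phi^\sharp=K^C\Phi(\tau r,\tau\omega,\alpha/2\beta)$. Then*
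$$\Phi(r,\omega,\alpha)\lesssim\beta^{-C}\Phi(r,K\omega,\alpha/8)+\beta^{-C}K^{-c}\,\Phi(\sigma r,\sigma\omega,\alpha/8)+\Phi^\sharp,\tag{6.4}$$
$$\Phi(r,\omega,\alpha)\lesssim\beta^{-C}\Phi(r,\omega/K,\alpha/8)+\Phi^\sharp.\tag{6.5}$$

*Proof.* By Lemma 6.2, an $\alpha$-ribbon has slope at most $\rho^{-1/10}$. All graphs below therefore remain tame after any change of scale by a factor $K^C$. By Lemma 6.1(i) and polynomial extrapolation, $|\phi_\Psi|\le W^C\delta$ for $|\ell|\le W^2$. By (ii) and (iv), every piece of size $(\sigma r,\sigma\omega)$ or $(\tau r,\tau\omega)$ along one of these lines satisfies (6.2). This remains true after a vertical translation by at most $KM\delta$.

*Step 1: calm ribbons.* Fix a separated family of $\alpha$-ribbons. For a member with graph $\Psi$, let $F(s,v,j)$ be the amplitude on $\Psi+j\delta$ over the strip of size $(\tau r,\tau\omega)$ through $(s,v)$ parallel to the axis. Call the member *calm* if $|F|\le\alpha/\beta$ for $|v|\le W^2$ and $|j|\le KM$.

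A member that is not calm produces an $\alpha/2\beta$-ribbon of size $(\tau r,\tau\omega)$. Each such ribbon, up to closeness, arises from at most $K^C$ members. These members therefore contribute $\Phi^\sharp$, and we discard them.

For a calm member, argue in the variable $j$ as in (5.6). Let $Q(s,v)$ be a polynomial of bounded degree with $|Q|\lesssim H^2$ on $|v|\le W^2$. On any strip in this region of size at least $(\sigma r,\sigma\omega)$, with density $\chi'$, the amplitude on $\Psi+\delta Q$ is
$$\iint\chi'(s,v)\,F(s,v,0)\,e^{iQ(s,v)}\,ds\,dv+O(\beta^2\alpha).\tag{6.6}$$
This has two consequences for $H\le H_1\le H^2$.

- **(T)** Translating such a graph by at most $H_1\delta$ changes the modulus of its amplitude by $O(\beta^2\alpha)$.
- **(C)** Only $O(\beta^{-C}H_1)$ members have graph within $O(H_1\delta)$ of $\Psi$ and axis within $O(1)$ of a given line.

For (C), fix the axis to accuracy $\beta^3$ and apply Lemma 2.1(iii).

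*Step 2: narrowing.* Split the lines of a calm member into $K^2$ squares. Each square defines a ribbon of width $\omega/K$, and by (6.6) at least $c\beta K^2$ of these have amplitude at least $\alpha/2$. Include their $H$ vertical translates, using (T).

The members producing a given narrow ribbon have axes within $O(1)$ of one another and graphs within $O(H\delta)$. By (C) there are $O(\beta^{-C}H)$ of them. This proves (6.5).

*Step 3: the dichotomy.* Call two members *neighbors* if their axes are within $W\omega$ and their graphs are within $H\delta$ on the strip of width $W\omega$. Choose a maximal set of pairwise non-neighbors, and assign each member to a neighboring one. We call the resulting groups *boxes*.

In a box whose center has graph $\Psi$, the members have graphs $\Psi+\delta Q$ with $|Q|\lesssim H$, and axes $|\ell|\lesssim W$. By (6.2) and Lemma 6.1(ii), each line $\ell$ of a member satisfies
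$$Q(s,\ell(s))=\delta^{-1}\phi_\Psi(\ell,s)+P_\ell(s)+O(\beta^2)$$
with $P_\ell$ quadratic.

Apply Corollary 4.2 to $\beta\alpha^{-1}F(\cdot,\cdot,0)$ and the polynomial approximating $\delta^{-1}\phi_\Psi$. We rescale the lines by $CW$ and replace $K$ by $CK$, so that the averages in the corollary have width $K$ in the present units. The exceptional set $\mathcal B$ then has measure $O(K^{-c}W^2)$.

By (6.6), a proportion $\gtrsim\beta$ of the lines of each member have correlation $|T(\ell,P_\ell)|\ge\beta/2$. Call the member *wide* if one of these lines is outside $\mathcal B$, and *thin* otherwise.

*Step 4: wide members.* The corollary provides a graph $\Psi+\delta Q'$ with $|Q'|\lesssim KH$. By (a) and Lemma 6.1(ii), its osculating curves have height $O(K^{-1/2}\delta)$ on the strip of width $K\omega$ about $\ell$. By Lemma 6.1(iii), a change of this size reduces its degree to $D$. By (b) and (6.6), we obtain a ribbon of width $K\omega$ with amplitude at least $\alpha/5$. Include its $H^{3/2}$ vertical translates.

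The members producing a given wide ribbon have axes in $O(K^2)$ unit squares of lines, and graphs within $O(H^{3/2}\delta)$ of one another. By (C) there are $O(\beta^{-C}K^2H^{3/2})$ of them. So the wide members contribute the first term of (6.4).

*Step 5: thin members.* Fix a box, and let $n$ be the number of unit squares of lines occupied by the axes of its thin members. Each thin member has measure $\gtrsim\beta$ of its lines in $\mathcal B$, so
$$n\lesssim\beta^{-1}K^{-c}W^2.\tag{6.7}$$
By (C), there are $O(\beta^{-C}nH)$ thin members in the box.

Fix an integer $b$ with $|b|\le W$. Let $E_b$ be the set of $(s,v)$ for which some thin member contains a ribbon of size $(\sigma r,\sigma\omega)$ through $(s,v)$, with slope $b$ and amplitude at least $\alpha/2$. Since $W\sigma\le\beta^3$, formula (6.6) expresses the amplitude of each member as the $\chi$-average of these small amplitudes, up to $O(\beta^2\alpha)$. Hence the average of $\mathcal R1_{E_b}$ over the lines of each thin member is $\gtrsim\beta$. By (2.2),
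$$|E_b|^2\gtrsim\beta^3n.$$
Vary $b$ and include the $H$ vertical translates. The box then produces $\gtrsim\beta^{3/2}n^{1/2}WH\sigma^{-2}$ separated $\alpha/8$-ribbons of size $(\sigma r,\sigma\omega)$. By (6.7), the number of thin members is at most $\beta^{-C}K^{-c/2}\sigma^2$ times this number.

Finally, suppose that two boxes produce close small ribbons. By (6.1), the axes of their centers are within $O(W\omega)$. By polynomial extrapolation, their graphs are within $O((H+(W/\sigma)^C)\delta)=O(H\delta)$. So each small ribbon comes from $O(1)$ boxes. Summing over boxes gives the second term of (6.4). ∎

### 6.3. Completion of the proof

Let $G=\{z\in Z_*:|u_{I_*}(z)|\ge\alpha\}$. Each $z\in G$ is the axis of an $\alpha/2$-ribbon of size $(\rho,\delta/N)$, with graph $\Psi=h_z(s)$. Condition (6.2) follows from (6.1). In jet coordinates, the parameters of close ribbons lie in a set of measure at most $\eta_0^{-C}\delta^5\rho^{-4}$. Hence
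$$|G|\lessapprox\eta_0^{-C}\delta^3\rho^{-4}\,\Phi(\rho,\delta/N,\alpha/2).\tag{6.8}$$

Iterate (6.4), keeping the largest term, until $r\le\rho^{1.05}$. The first term multiplies $\omega$ by $K$, and Lemma 6.2 prevents $\omega$ from reaching $\rho^{10}$. So the process ends after $O(1/\varepsilon)$ steps. The term $\Phi^\sharp$ occurs at most $C/\kappa$ times. Consequently the second term occurs at least $c/\varepsilon$ times, and its factors $K^{-c}$ give a total gain $\delta^{c_2}$, with $c_2$ depending only on $c_0$.

Next iterate (6.5) until $\omega\le\delta$. The hypotheses of Lemma 6.3 hold throughout, since $\omega$ shrinks in the first stage only together with $r$. We obtain
$$\Phi(\rho,\delta/N,\alpha/2)\lessapprox\delta^{c_2}\,\Phi(r,\omega,\alpha'),\qquad\omega\le\delta,\quad r\ge\rho^{1.06},\quad\alpha'\gtrsim\alpha.\tag{6.9}$$

It remains to return to curves. An $\alpha'$-ribbon in (6.9) has a line and a dyadic subinterval $I''$ of length $\tau r$ over which the average of $f$ has modulus at least $\alpha'$. By Lemma 6.1(iv), the curve osculating there differs negligibly from this piece of the ribbon. So $|u_{I''}(z')|\ge\alpha'/2$ on a set of $z'$ of measure at least $K^{-C}\eta_0^C\delta^5r^{-4}$.

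On $I$, these curves are within $O(\delta)$ of the axis in $w$, and within $K^C\delta$ of it in $h$. By the slope bound in Lemma 6.2, each $z'$ arises from at most $K^C(\delta/\omega)^2$ members of a separated family. Thus
$$\delta^3r^{-4}\,\Phi(r,\omega,\alpha')\lessapprox\eta_0^{-C}\sum_{I''\subset I_*}|\{z'\in CZ_*:|u_{I''}(z')|\ge\alpha'/2\}|.$$

Combine this with (6.8) and (6.9), and sum over $I_*$ and $Z_*$. Only boundedly many pairs $(r,\alpha')$ occur, so for one of them
$$m(\rho,\alpha)\lessapprox\delta^{c_2}\eta_0^{-C}(r/\rho)^3\,m(\tau r,\alpha'/2).$$
Applying (5.4) in case (a), from $\tau r$ down to $\rho^2$, proves Proposition 5.3. This completes the proofs of Proposition 3.1 and of Theorems 1.1 and 1.2. ∎
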